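\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tg}{\tilde g}
\newcommand{\hg}{\hat g}

\title[A closed universe with no CMC slice]{Strong curvature singularities
need not be crushing: a closed universe with no CMC slice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a globally hyperbolic dust spacetime with spatial topology
$\Sp^3$ in which every timelike geodesic has finite length and begins and ends
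in a strong curvature singularity, but in which the mean curvature of every
Cauchy hypersurface changes sign. The metric is $C^{2,1}$, and smooth away from
two world lines. A deformation gives an open set of smooth metrics which satisfy
the strong and dominant energy conditions and have the same properties, for null
geodesics as well. Thus, contrary to a statement going back to Marsden and
Tipler, strong curvature singularities need not be crushing, and a closed
universe which recollapses need not contain a maximal slice, or any slice of
constant mean curvature. The proof uses as barriers a family of expanding cones
which run from the big crunch to the big bang.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about spatially closed solutions of the Einstein
equations starts from a Cauchy hypersurface of constant mean curvature (CMC).
On such a hypersurface the constraint equations partly decouple, and a family
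of them gives a time coordinate which depends on no arbitrary choice. Deciding
which spacetimes contain a CMC slice is therefore a basic problem. We refer to
\cite{DH} for a survey.

The main tool for existence is a theorem of Gerhardt \cite{Ger}: if a compact
Cauchy hypersurface with mean curvature greater than $c$ lies in the past of
one with mean curvature less than $c$, then there is one with mean curvature
$c$. Such pairs exist near a crushing singularity in the sense of Eardley and
Smarr \cite{ES}. Other sufficient conditions are given in \cite{Bar,GL}. On
the negative side, Bartnik \cite{Bar} found a dust spacetime with no CMC slice.
Chru\'sciel, Isenberg and Pollack \cite{CIP} found vacuum examples, and Ling and
Ohanyan \cite{LO} extended the list of topologies. These arguments combine a
time reflection with the fact that the spatial manifold has no metric of
positive scalar curvature, which rules out a maximal slice.

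They leave open the case of a closed universe which expands from a big bang and
recollapses to a big crunch, with the three-sphere as its model topology. The
expectation has been that such a universe passes through a maximal slice, see
\cite{MT,BGT,BR}. Burnett and Rendall \cite{BR} confirmed this for a class of
spherically symmetric spacetimes with topology $\Sp^1\times\Sp^2$. The general
reason offered for it goes back to Marsden and Tipler \cite[Theorem 6]{MT}. In
the form recorded in \cite[Theorem 3.2]{DH}, it is the following assertion.

\begin{quote}
(MT) If the future (or past) directed geodesics normal to some Cauchy
hypersurface of a cosmological spacetime all end in a strong curvature
singularity, then this singularity is crushing, and the spacetime has a CMC
slice.
\end{quote}

In this paper we show that a recollapsing universe need not have any CMC slice,
even if all its singularities are strong and none of them is naked. In
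particular both conclusions of (MT) fail.

Let us fix the terminology. A \emph{cosmological spacetime} is a globally
hyperbolic spacetime with compact Cauchy hypersurfaces which satisfies the
strong energy condition, $\Ric(X,X)\ge0$ for causal $X$. The mean curvature
$H$ of a spacelike hypersurface is the divergence of its future unit normal,
so that $H>0$ means expansion. The future singularity is \emph{crushing} if it
is approached by Cauchy hypersurfaces on which $H\to-\infty$ uniformly.
Following Tipler \cite{Tip}, a future inextendible causal geodesic
$\gamma:[0,\tau_*)\to M$ with $\tau_*<\infty$ \emph{ends in a strong curvature
singularity} if
$$\liminf_{\tau\to\tau_*}|\det J(\tau)|=0$$
for every vorticity free Jacobi tensor $J$ along $\gamma$. Here $J$ acts on
$\dot\gamma^\perp$, taken modulo $\dot\gamma$ in the null case. The
\emph{cosmological time} of a point is the supremum of the lengths of the past
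directed causal curves starting there. It is \emph{regular} if it is finite and
tends to zero along every past inextendible causal curve \cite{AGH}. All these
notions have time reversed versions.

\subsection{Statement of results}

The first theorem concerns an explicit solution of the Einstein equations.

\begin{theo}\label{t.dust}
There is a four-dimensional spacetime $(M,g)$ which solves the Einstein
equations with dust of positive density and zero cosmological constant, and has
the following properties. The metric is $C^{2,1}$, and smooth away from two
world lines of the dust.
\begin{enumerate}
\item $(M,g)$ is globally hyperbolic, with Cauchy hypersurfaces homeomorphic to
$\Sp^3$, and has no proper $C^2$ extension.
\item The lengths of timelike curves are bounded, and the cosmological time is
regular for both time orientations.
\item Every inextendible timelike geodesic begins and ends in a strong
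curvature singularity.
\item On every spacelike Cauchy hypersurface of class $C^2$ we have
$\max H\ge1$ and $\min H\le-1$.
\end{enumerate}
\end{theo}

The second theorem shows that the phenomenon depends neither on the limited
regularity of this metric nor on its spherical symmetry.

\begin{theo}\label{t.smooth}
On the same manifold $M$ there is a non-empty set of smooth Lorentz metrics,
open in the Whitney $C^2$ topology, with the following properties. Each of them
satisfies the strong and dominant energy conditions, and assertions {\rm(1)}
and {\rm(2)} of Theorem \ref{t.dust}. Every inextendible causal geodesic,
timelike or null, begins and ends in a strong curvature singularity. On every
spacelike Cauchy hypersurface of class $C^2$ we have $\max H\ge1/8$ and
$\min H\le-1/8$.
\end{theo}

Hence these spacetimes have no CMC Cauchy hypersurface, and neither of their
singularities is crushing.

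\begin{remark}
The closest earlier work is that of Eardley and Smarr \cite{ES} on marginally
bound dust collapse. They identified the parameter $\zeta$ which governs the
central singularity, namely the derivative at the centre of the collapse time
with respect to the mass. The singularity is naked for
$\zeta>26/3+5\sqrt3$, see also \cite{Chr}. They also observed numerically that
maximal slices can run into the singularity if the collapse is sufficiently
inhomogeneous. Our example has this kind of collapse at one pole, with
$\zeta=40/3$, and its time reverse at the other. What we add is a rigorous
barrier for this effect, and a global arrangement in which it excludes every
value of the mean curvature. Dust spacetimes whose CMC foliation breaks down
were constructed in \cite{Ren,IR}, but those do contain CMC slices.
\end{remark}

\begin{remark}
The metrics of Theorem \ref{t.smooth} satisfy the energy conditions, but we do
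not derive them from a particular matter model. We make no claim about vacuum
spacetimes.
\end{remark}

\subsection*{Overview of the paper}

The spacetime is defined in section \ref{s.TB}. It is a closed Friedmann
universe with two small inclusions: a region around the north pole which
collapses early, and a region around the south pole whose big bang is late. In
section \ref{s.causal} we show that its singularities are not naked. The heart
of the paper is section \ref{s.barriers}, where we find expanding cones whose
vertices approach the first point of the big crunch, and which end on the big
bang. Every Cauchy hypersurface has to cut one of them, and so has to expand
somewhere. Section \ref{s.strong} contains two lemmas on the strength of the
singularities. Theorems \ref{t.dust} and \ref{t.smooth} are proved in sections
\ref{s.proof-dust} and \ref{s.proof-smooth}.

\section{A Tolman--Bondi universe}\label{s.TB}

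\subsection{Construction}

Let $a(s)$, $0<s<2\pi$, be the cycloid $a=1-\cos\eta$, $s=\eta-\sin\eta$. Then
$$a_s=\cot\frac\eta2,\qquad a_s^2=\frac2a-1,\qquad a_{ss}=-\frac1{a^2},\qquad
a(2\pi-s)=a(s),$$
and $a-sa_s>0$ by concavity. We have $a\le1$ exactly when $s\le\frac\pi2-1$ or
$s\ge\frac{3\pi}2+1$, and then $|a_s|\ge1$. As $s\to0$, $a$ is asymptotic to a
multiple of $s^{2/3}$.

Write the round metric of $\Sp^3$ as $dr^2+\rho^2d\omega^2$, with
$\rho=\sin r$ and $0\le r\le\pi$. The north pole is $r=0$. Put
$$\delta=\frac1{100},\qquad \beta=\frac{20}\pi .$$
Choose a smooth function $\varphi\ge0$ on $[0,\pi/2]$ which vanishes for
$r\ge\delta$, and define
$$\lambda=\varphi^3,\qquad
L(r)=\exp\Big(-\int_r^{\pi/2}\lambda(r')\cot r'\,dr'\Big).$$
Thus $L$ is non-decreasing, $L'=L\lambda\cot r$, and $L=1$ for $r\ge\delta$. We
require that
\begin{equation}\label{e.L}
L(0)=\delta,\qquad \lambda=\beta\rho^3\ \text{ near }r=0,\qquad
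\lambda\ge\beta\rho^3\ \text{ wherever }L\le3\delta .
\end{equation}
To achieve this, cut off $\beta^{1/3}\rho$ on $[\delta/2,\delta]$, and add a
bump supported in $(\delta/4,\delta/2)$ whose height is adjusted so that
$L(0)=\delta$. The last condition then holds because $L(\delta/2)>1/2$.

Let $\iota(t,r,\omega)=(2\pi-t,\pi-r,\omega)$. We define $M$ to be the
$\iota$-invariant open subset of $\RR\times\Sp^3$ which is given over the
northern hemisphere $r\le\pi/2$ by $0<t<2\pi L(r)$. There we put $s=t/L$,
$a=a(s)$, and
\begin{equation}\label{e.metric}
\begin{gathered}
g=-dt^2+A^2dr^2+R^2d\omega^2,\\
R=\rho La,\qquad A=La\Delta,\qquad
\Delta=1+\lambda\Big(1-\frac{sa_s}a\Big)\ge1 .
\end{gathered}
\end{equation}
For $\delta\le r\le\pi/2$ this is the closed Friedmann dust metric. We extend
$g$, and the functions $a,L,\lambda,\Delta,A,R$, to $M$ by $\iota$-invariance.
The time orientation is given by $\partial_t$, so $\iota$ is an isometry which
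reverses it.

The boundary of $M$ in $\RR\times\Sp^3$ consists of two disjoint graphs over
$\Sp^3$: the \emph{bang} $\partial^-M$ and the \emph{crunch} $\partial^+M$. The
function $a$ tends to zero exactly there. The earliest point $O$ of the crunch
lies over the north pole, at time $2\pi\delta$.

We use the orthonormal frame $e_0=\partial_t$, $e_1=A^{-1}\partial_r$, with
$e_2,e_3$ tangent to the spheres of symmetry. Tensors are measured in the
Riemannian metric $g+2dt^2$. For a vector $X$ we write $\Gamma=dt(X)$. The
letters $c,C$ denote positive constants, and $f_1\asymp f_2$ means
$cf_2\le f_1\le Cf_2$. Finally, put
$$\kappa=\frac1{L^2a^3},\qquad h=-\frac{R_t}R .$$

\begin{lemma}\label{l.curv}
The metric $g$ is $C^{2,1}$, and smooth away from the two polar world lines.
Its Einstein tensor is $8\pi\mu\,dt^2$, where
\begin{equation}\label{e.mu}
4\pi\mu=\frac{(3+\lambda)\kappa}\Delta ,
\end{equation}
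and $\mu\to\infty$ at the boundary of $M$. Moreover
\begin{equation}\label{e.h}
h^2=(2-a)\kappa,\qquad h_t=\kappa+h^2,\qquad
h\frac{A_t}A=\kappa-4\pi\mu+\frac{\kappa a}\Delta ,
\end{equation}
and for $X=\Gamma e_0+pe_1+qe_2$,
\begin{equation}\label{e.tidal}
g(\Riem(e_3,X)X,e_3)=\kappa\Gamma^2+(4\pi\mu-\kappa)p^2+2\kappa q^2 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to work in the northern hemisphere. Near the pole use the
coordinate $y=\rho\omega\in\RR^3$. The spatial metric is $(La)^2$ times the
round metric, plus $(A^2-L^2a^2)dr^2$. Here $La$ and $(A^2-L^2a^2)/|y|^3$ are
smooth functions of $(t,|y|^3)$. The regularity follows, since $|y|^3$ and
$|y|y_iy_j$ are $C^{2,1}$.

Direct differentiation gives
\begin{equation}\label{e.TB}
R_r=A\cos r,\qquad R_t^2=\frac{2m}R-\rho^2,\qquad m=\rho^3L=\kappa R^3 .
\end{equation}
These are the Tolman--Bondi equations \cite{Tol,Bon} for dust of density
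$\mu=m_r/(4\pi R^2R_r)$, which is \eqref{e.mu}. Since
$a^3\Delta=O(a^{3/2})$, the density blows up at the boundary. The identities
\eqref{e.h} follow from the second equation in \eqref{e.TB} and its derivatives
in $t$ and $r$. The three coefficients in \eqref{e.tidal} are
$$-\frac{R_{tt}}R,\qquad \frac{R_tA_t}{RA}-\frac{e_1e_1R}R,\qquad
\frac{1+R_t^2-(e_1R)^2}{R^2},$$
and there is no mixed term because $\partial_t(e_1R)=0$.
\end{proof}

In particular, for causal $X$,
\begin{equation}\label{e.ric}
\Ric(X,X)=8\pi\mu\big(\Gamma^2+\tfrac12g(X,X)\big)\ge4\pi\mu\Gamma^2\ge
\frac{3\kappa}\Delta\Gamma^2 .
\end{equation}

\subsection{Radial curves}

In the northern hemisphere, introduce the infall velocity $v$ and two auxiliary
quantities:
$$v=-R_t=-\rho a_s,\qquad w^2=v^2+\rho^2=\frac{2\rho^2}a=2\kappa R^2,\qquad
Z=\frac{\lambda s}{4\rho^3}.$$
Since $A_t=a_s+\lambda s/a^2$, we have
\begin{equation}\label{e.At}
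\Delta=1+\lambda+2Zvw^2,\qquad R\frac{A_t}A=\frac{Zw^4-v}\Delta .
\end{equation}
Consider a curve $t=T(r)$ with $T'=uA$. It is null if $u=1$, and spacelike if
$|u|<1$. Along it $s'=ua\Delta-\lambda s\cot r$ and
$v'=v\cot r+\rho s'/a^2$. Hence
\begin{equation}\label{e.ode}
\rho v'=v\cos r+\frac u2(1+\lambda)w^2-Zw^4(\cos r-uv).
\end{equation}

\subsection{Estimates near the singularities}

Put $\psi=\log a$. The second estimate below is needed only for Theorem
\ref{t.smooth}.

\begin{lemma}\label{l.est}
On $M$ we have $|d\psi|+|\Hess t|\le C\sqrt\kappa$ and, in the frame $(e_i)$,
$$\Hess\psi=\kappa\diag(-3,1,-2,-2)+O(\kappa\Delta^{-1/3}).$$
\end{lemma}

\begin{proof}
The set $\{a\ge1\}$ is compact and $\psi$ is $C^2$. So we may assume that
$a\le1$, and that we are in the northern hemisphere. Then
$|h|\asymp\sqrt\kappa\asymp a^{-3/2}$, and \eqref{e.h} gives
$|A_t/A|\le C\sqrt\kappa$. This bounds $\Hess t=\diag(0,-A_t/A,h,h)$.

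Let $N=sL'/A$. Then
$$e_0\psi=-h,\qquad e_1\psi=hN,\qquad e_1h=-\frac{hL'}{LA}-N(\kappa+h^2).$$
The components of $\Hess\psi$ which do not vanish by symmetry are
\begin{gather*}
\psi_{00}=-\kappa-h^2,\qquad \psi_{01}=-e_1h-\frac{A_t}AhN,\\
\psi_{11}=e_1(hN)+h\frac{A_t}A,\qquad
\psi_{22}=\psi_{33}=-h^2+\frac{hN\cos r}R .
\end{gather*}
As $\Delta\le Ca^{-3/2}$, \eqref{e.h} gives
$h^2=2\kappa+O(\kappa\Delta^{-2/3})$ and $hA_t/A=\kappa+O(\kappa/\Delta)$. It is
therefore enough to prove
\begin{equation}\label{e.N}
N\le C\Delta^{-1/3},\qquad
\frac{L'}A+\frac NR+|e_1N|\le C\Delta^{-1/3}a^{-3/2}.
\end{equation}
We use $A\asymp a\Delta$, $R\asymp\rho a$, and the formulas
$$e_1N=\frac{s(L''-L'^2/L)}{A^2}-N\frac{A_r}{A^2},\qquad
A_r=\frac{L'}LA+L\lambda'(a-sa_s)-sL'A_t .$$
Since $\varphi\le C\rho$, we also have
$$L'+|\lambda'|\le C\varphi^2,\qquad \frac{L'}\rho+|L''|\le C\varphi .$$

Near the crunch, $\Delta\asymp1+\varphi^3a^{-3/2}$. Thus
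$\varphi\le C\Delta^{1/3}a^{1/2}$, and we obtain in turn
\begin{gather*}
N\le C\frac{L'}A\le C\Delta^{-1/3},\qquad
\frac NR\le C\Delta^{-2/3}a^{-3/2},\\
\frac{|L''|+L'^2}{A^2}\le C\Delta^{-5/3}a^{-3/2},\qquad
\frac{|A_r|}{A^2}\le Ca^{-3/2}.
\end{gather*}
This gives \eqref{e.N}. Near the bang, $\Delta$ is bounded, $s\asymp a^{3/2}$
and $a-sa_s\asymp a$. The same formulas then give $N\le Ca^{1/2}$,
$L'/A\le C/a$ and $N/R+|e_1N|\le Ca^{-1/2}$, which again gives \eqref{e.N}.
\end{proof}

\section{The big bang and the big crunch}\label{s.causal}

For $p\in M$, let $D(p)$ be the $t$-distance from $p$ to the crunch along the
line tangent to $\partial_t$. Thus $D=2\pi L-t$ in the northern hemisphere, and
$D=2\pi-t$ in the southern one. The next proposition says that no part of the
crunch is visible.

\begin{prop}\label{p.covered}
Let $p_k\in M$ converge to $b\in\partial^+M$. Then the suprema over $J^+(p_k)$
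of $D$ and of $t-t(p_k)$ tend to zero. If $b=O$, the sets $J^+(p_k)$ shrink to
$O$.
\end{prop}

\begin{proof}
This is clear if $t(b)=2\pi$, so we assume $t(b)<2\pi$. Then $r(b)<\delta$. Let
$t=T_k(r)$ be the outgoing radial null ray from $p_k$, and let $r_k$ be the
radius at which it leaves $M$. We claim that $r_k\to r(b)$.

We use \eqref{e.ode} with $u=1$. Where $v\ge1$ it gives $\rho v'\ge v^2/2$. So,
from a point where $v=v_0\ge1$, the ray leaves $M$ before $\int dr/\rho$ has
increased by more than $2/v_0$. If $r(b)>0$, then $v(p_k)\to\infty$ and the
claim follows.

Suppose $r(b)=0$. For small $r$ we have $Z=5s/\pi<10$. The quantity
$z=v/\rho=-a_s$ tends to $+\infty$ at $p_k$. While $z\ge1$ and $v\le3/20$, we
have $w^2\le2v^2<1/20$, and hence
$$\rho^2z'=\rho v'-v\cos r\ge w^2\big(\tfrac12-10w^2\big)>0 .$$
So $v\ge3/20$ holds at some radius which tends to $0$ with $k$. For
$3/20\le v\le1$, the inequality $v^3(1-v)\le27/256$ gives, uniformly as
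$r\to0$,
$$\rho v'\ge v\Big(1+\frac v2-10v^3(1-v)\Big)-o(1)\ge\frac3{1000}-o(1).$$
Thus $v$ reaches $1$, and the ray then leaves $M$, while $\int dr/\rho$
increases by a bounded amount. This proves the claim.

Any future directed causal curve satisfies $dr/dt\le1/A$. By comparison with
the ray, $J^+(p_k)\subset\{t\ge t(p_k),\ r\le r_k\}$. On this set both $D$ and
$t-t(p_k)$ are at most $2\pi L(r_k)-t(p_k)$, which tends to zero.
\end{proof}

It is convenient to draw the consequences for a whole class of metrics.

\begin{defi}
A Lorentz metric $\tg$ of class $C^2$ on $M$ is \emph{admissible} if it is
bounded with respect to $g+2dt^2$, the vector $\partial_t$ is timelike, and
every $\tg$-causal vector is $g$-causal.
\end{defi}

\begin{coro}\label{c.GH}
Let $\tg$ be admissible.
\begin{enumerate}
\item For compact $K\subset M$, the set $J^\pm(K)$ does not accumulate on
$\partial^\mp M$. Future inextendible causal curves tend to $\partial^+M$, and
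past inextendible ones to $\partial^-M$.
\item $(M,\tg)$ is globally hyperbolic, and its Cauchy hypersurfaces are
homeomorphic to $\Sp^3$.
\item The lengths of timelike curves are bounded, and the cosmological time is
regular for both time orientations.
\item If $\Ric(\dot\gamma,\dot\gamma)$ is unbounded at both ends of every
inextendible timelike geodesic $\gamma$, then $(M,\tg)$ has no proper $C^2$
extension.
\end{enumerate}
\end{coro}

\begin{proof}
The statement about $J^\pm(K)$ follows from Proposition \ref{p.covered} and its
image under $\iota$, since $D$ is bounded below on $K$. Causal curves
parametrized by $t$ are uniformly Lipschitz on compact subsets of $M$. Hence an
inextendible end of such a curve has no accumulation point in $M$, which
completes (1).

The causal curves joining two given points therefore stay in a compact set. By
the limit curve theorem, causal diamonds are compact. Since $t$ is a time
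function, $\tg$ is globally hyperbolic. A Cauchy hypersurface meets each line
tangent to $\partial_t$ once, so it is a graph over $\Sp^3$.

The length of a causal curve is at most $C$ times the variation of $t$ along
it. So (3) follows from (1) and Proposition \ref{p.covered}.

For (4), let $b$ be a boundary point of $M$ in an extension, and let $y$ lie
slightly in its timelike future. If $y\in M$, join $y$ to $b$ by a timelike
geodesic. Otherwise join a point of $M$ close to $b$ to $y$. In both cases a
timelike geodesic leaves $M$ with bounded $\Ric(\dot\gamma,\dot\gamma)$.
\end{proof}

\section{Expanding cones as barriers}\label{s.barriers}

\subsection{The cones}

Choose a smooth non-increasing function $\chi$ on $[0,\pi]$ such that
$$\chi=\log3\ \text{ on }[0,\delta],\qquad
\chi=0\ \text{ on }[\tfrac7{10},\pi],\qquad |\chi'|\le2 .$$
Put $u=\tanh\chi$. On $[0,\delta]$ we have $u=4/5$ and $\cosh\chi=5/3$. For
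$0<t_0<2\pi\delta$, let $T$ be the maximal solution in $M$ of
$$T'(r)=u(r)A(T(r),r),\qquad T(0)=t_0,$$
and let $\Sigma_{t_0}$ be the hypersurface $t=T(r)$. It has a conical vertex
over the north pole, and is smooth and spacelike elsewhere. Its unit normal is
$\cosh\chi\,e_0+\sinh\chi\,e_1$. Taking the divergence, we find for
$r\le\pi-\delta$
\begin{equation}\label{e.H}
\frac H{\cosh\chi}=\frac{\chi'}A+\frac{A_t}A+\frac{2(R_t+u\cos r)}R .
\end{equation}

\begin{prop}\label{p.cones}
For every $t_0\in(0,2\pi\delta)$, the cone $\Sigma_{t_0}$ is closed in $M$, it
lies in $\{t<\frac\pi2-1\}$, and its only end tends to $\partial^-M$. Away from
the vertex,
$$H\ge\max\Big(1,\frac{\sqrt\kappa}4\Big),\qquad\text{and}\qquad
H\ge\frac1{7R}\quad\text{for }r\le\delta .$$
\end{prop}

\begin{proof}
We follow the cone from north to south.

\subsection*{The northern cap}
Here $r\le\delta$, so $\cos r>0.9999$ and $R\le2\delta L$. At the vertex $v=0$.
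Consider an interval $[0,r]$ on which $T$ is defined and $v\le0.7$. Along the
cone,
$$\frac{dR}{dr}=A(\cos r-uv)\ge\frac25A=\frac{T'}2 .$$
Consequently
\begin{equation}\label{e.T}
T\le t_0+2R\le2\pi\delta+4\delta L .
\end{equation}
If $L\ge3\delta$, this gives $s\le2\pi/3+4\delta<\pi$, so that $v\le0$.
Therefore, at a point of this interval where $v\ge1/2$, we have $L<3\delta$, and
hence $\lambda\ge\beta\rho^3$ by \eqref{e.L}. At such a point $s>\pi$ and
$a=2\rho^2/w^2<1$, so $s>\frac{3\pi}2+1$. We conclude that
\begin{equation}\label{e.Z}
v\ge\tfrac12\quad\Longrightarrow\quad Z\ge\frac{5s}\pi>9 .
\end{equation}

Suppose that $v$ takes the value $0.7$ for a first time. There
$0.49\le w^2\le0.4901$ and $\lambda=4Z\rho^3/s\le Z\delta^3$. By \eqref{e.ode},
$$\rho v'\le0.7+0.4\cdot0.4901\,(1+Z\delta^3)-0.2401\cdot0.4399\,Z
<0.897-0.105\,Z<0 ,$$
which is absurd. So $v<0.7$ throughout. Since $v\to\infty$ at the crunch for
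$r>0$, and $T\ge t_0$, the solution is defined on all of $[0,\delta]$.

By \eqref{e.H} and \eqref{e.At},
$$\frac35RH=\frac{Zw^4-v}\Delta-2v+\frac85\cos r .$$
If $0\le v\le1/2$, the first term is at least $-v$, so the right side is at
least $\frac85\cos r-\frac32>0.09$. If $1/2\le v\le0.7$, the first term is
positive by \eqref{e.Z}, so the right side is at least
$\frac85\cos r-1.4>0.09$. In both cases $RH>1/7$, while
$R\sqrt\kappa=w/\sqrt2<1/2$. If $v\le0$, the right side is at least
$2|v|+3/2$, which exceeds both $w$ and $1$. As $R\le1/50$, the stated bounds
hold in all three cases.

\subsection*{The Friedmann band}
For $\delta\le r\le\pi-\delta$ we have $A=a$, $R=a\sin r$ and
$t=\eta-\sin\eta$, so $d\eta/dr=u$ along the cone. By \eqref{e.T},
$T(\delta)<0.11<0.9-\sin0.9$. Hence
$$\eta\le0.9+0.8\cdot0.7<\frac\pi2$$
in the whole band. Thus $T<\frac\pi2-1$, $a\le1$ and $a_s\ge1$. Since
$u\cot r\ge0$, \eqref{e.H} gives
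$$H\ge\frac{3a_s-2}a\ge\frac{a_s}a=|h|\ge\sqrt\kappa\ge1 .$$

\subsection*{The southern cap}
For $r\ge7/10$ the function $T$ is a constant $t_1<\frac\pi2-1$. Over the south
pole the bang occurs at time $2\pi(1-\delta)>t_1$. So the cone ends on
$\partial^-M$ before it reaches that pole.

The isometry $\iota$ maps the part of the cone in the southern cap to a piece
of the slice $t=2\pi-t_1$ in the northern cap. There $s>\frac{3\pi}2+1$, so
that $a\le1$, $v\ge\rho$ and $w^2\le2v^2$. As $\Delta\ge2Zvw^2$, \eqref{e.At}
gives
$$R\frac{A_t}A\le\frac{w^2}{2v}\le v .$$
The mean curvature $A_t/A-2v/R$ of this slice is therefore at most
$-v/R=-|h|$. Since $\iota$ reverses time, the cone has
$H\ge|h|\ge\sqrt\kappa\ge1$ in the southern cap.
\end{proof}

\subsection{From the cones to Cauchy hypersurfaces}

The cones are spacelike for every admissible metric. We now apply the classical
comparison argument behind Hawking's singularity theorem, cf.\ \cite{HE,Bar}.

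\begin{prop}\label{p.compare}
Let $\tg$ be an admissible metric which satisfies the strong energy condition.
Assume that all the cones $\Sigma_{t_0}$ have mean curvature at least $c$ with
respect to $\tg$. Then every spacelike Cauchy hypersurface $S$ of class $C^2$
has a point where $H\ge c$.
\end{prop}

\begin{proof}
The hypersurface $S$ meets the world line of the north pole at a time less than
$2\pi\delta$. Choose $t_0$ so that the vertex of $\Sigma=\Sigma_{t_0}$ lies in
$I^+(S)$. By Proposition \ref{p.cones} and Corollary \ref{c.GH}(1), the set
$\Sigma\cap J^+(S)$ is compact. Hence there is a unit speed timelike geodesic
$\gamma$, from $p\in S$ to $q\in\Sigma$, which has maximal length among all
future directed causal curves from $S$ to $\Sigma$.

By the first variation formula, $\tg(\dot\gamma,Y)\ge0$ for the initial
velocity $Y$ of any curve in $\Sigma$ issuing from $q$. Two opposite generators
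at the vertex have velocities whose sum is a positive multiple of $\partial_t$.
Since $\tg(\dot\gamma,\partial_t)<0$, the point $q$ is not the vertex.

So $\gamma$ is normal to both hypersurfaces. Summing the second variation
formula over a parallel orthonormal frame of $\dot\gamma^\perp$, we get
$$H_\Sigma(q)-H_S(p)+\int_\gamma\Ric(\dot\gamma,\dot\gamma)\le0 .$$
Thus $H_S(p)\ge H_\Sigma(q)\ge c$.
\end{proof}

\section{Strength of the singularities}\label{s.strong}

In this section $\tg$ is admissible, and $\gamma:[0,\tau_*)\to M$ is a future
inextendible causal geodesic of $\tg$ with $\tau_*<\infty$. Primes denote
derivatives along $\gamma$. We put
$$\sigma=\tau_*-\tau,\qquad x=-\log\sigma,\qquad \Gamma=dt(\dot\gamma),\qquad
U(\tau)=\int_0^\tau\sqrt\kappa\,\Gamma .$$
The first lemma is a standard consequence of the Raychaudhuri equation, in the
spirit of the criteria of Clarke and Kr\'olak \cite{CK}.

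\begin{lemma}\label{l.ray}
Assume that $\tg$ satisfies the strong energy condition, and that $\gamma$ does
not end in a strong curvature singularity. Then on some interval
$[\tau_0,\tau_*)$ there is a symmetric solution $B$ of the Riccati equation
$B'+B^2+\Riem(\cdot,\dot\gamma)\dot\gamma=0$ such that
$$\int_{\tau_0}^{\tau_*}\sigma\big(|B|^2+\Ric(\dot\gamma,\dot\gamma)\big)\,
d\tau<\infty .$$
\end{lemma}

\begin{proof}
Take a vorticity free Jacobi tensor with $\liminf|\det J|>0$, and let
$B=J'J^{-1}$. The trace $\theta=(\log|\det J|)'$ satisfies
$-\theta'=|B|^2+\Ric(\dot\gamma,\dot\gamma)\ge0$. Being non-increasing with
$\int\theta$ bounded below, it is integrable, and $\sigma\theta$ is bounded.
Now integrate $-\sigma\theta'$ by parts.
\end{proof}

\begin{lemma}\label{l.slow}
The functions $U$ and $\max(\log\Gamma,0)$ cannot both be $o(x)$ as
$\tau\to\tau_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.est}, $|\psi'|\le C\sqrt\kappa\,\Gamma$. This gives both
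$a\ge ce^{-CU}$ and $|(a^{3/2})'|\le C\Gamma$. If $U=o(x)$, the first inequality
yields $a\ge\sigma^{o(1)}$. If $\log\Gamma\le o(x)$, then
$\Gamma\le C\sigma^{-1/2}$. Since $a\to0$ along $\gamma$, the second inequality
then yields $a^{3/2}\le C\sigma^{1/2}$. These two conclusions are incompatible.
\end{proof}

\section{Proof of Theorem \ref{t.dust}}\label{s.proof-dust}

The metric $g$ is admissible, and it solves the Einstein equations with dust by
Lemma \ref{l.curv}. By \eqref{e.ric}, $\Ric(\dot\gamma,\dot\gamma)\ge4\pi\mu$
along unit speed timelike geodesics, and $\mu\to\infty$ at the boundary. So
Corollary \ref{c.GH} gives assertions (1) and (2). Propositions \ref{p.cones}
and \ref{p.compare} give $\max H\ge1$ on every spacelike Cauchy hypersurface.
Applying $\iota$, we get $\min H\le-1$. This is assertion (4).

It remains to prove (3). By symmetry it is enough to treat the future end of a
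unit speed timelike geodesic $\gamma$. It has finite length by (2), and we use
the notation of section \ref{s.strong}. Near its end, $a\le1$ and $h>0$, so that
$\kappa\le h^2\le2\kappa$.

The geodesic lies in the fixed hypersurface of a reflection in the symmetry
group $O(3)$. The unit normal $e_3$ of that hypersurface is parallel along
$\gamma$. Write $\dot\gamma=\Gamma e_0+pe_1+qe_2$, and let $E$ be the quantity
\eqref{e.tidal}. At the poles, the formulas below hold by continuity. Since
$p^2\le\Gamma^2$ and $\mu\le C\kappa$,
$$0\le E\le C\kappa\Gamma^2 .$$
The geodesic equation reads $\Gamma'=-(A_t/A)p^2+hq^2$. By \eqref{e.h},
$$h\Gamma'\le(4\pi\mu-\kappa)p^2+2\kappa q^2=E-\kappa\Gamma^2 .$$
Dividing by $h\Gamma$, we obtain
\begin{equation}\label{e.boost}
(\log\Gamma)'\le C\sqrt E-\frac1{\sqrt2}\sqrt\kappa\,\Gamma .
\end{equation}

Suppose that $\gamma$ does not end in a strong curvature singularity, and let
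$B$ be given by Lemma \ref{l.ray}. Regard $f=\sigma g(Be_3,e_3)$ and
$Q=\sigma^2E$ as functions of $x$. Then $f\in L^2(dx)$, and the Riccati equation
gives
$$0\le Q\le-\frac{df}{dx}-f .$$
Every unit interval contains a point where $|f|\le C$. Hence
$\int^xQ=O(x^{1/2})$, and by the Cauchy--Schwarz inequality
$$\int^\tau\sqrt E\,d\tau=\int^x\sqrt Q\,dx=O(x^{3/4}).$$
Integrating \eqref{e.boost}, we find $\log\Gamma+U/\sqrt2\le O(x^{3/4})$. Both
terms on the left are non-negative, so this contradicts Lemma \ref{l.slow}.
\qed

\section{Proof of Theorem \ref{t.smooth}}\label{s.proof-smooth}

Near most of the crunch, the Ricci curvature of $g$ is negligible compared with
its Weyl curvature. We first correct this by a small conformal change, and then
perturb.

\subsection*{The conformal change}

Let $\hg=a^{2\varepsilon}g=e^{2\varepsilon\psi}g$, where $0<\varepsilon<1$ is
small. This is an admissible, $\iota$-invariant metric. By Lemma \ref{l.est},
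$\Box\psi=O(\kappa\Delta^{-1/3})$, because $\diag(-3,1,-2,-2)$ is trace free
for $g$. The usual conformal transformation formulas then show that the Ricci
and Einstein tensors of $\hg$ each differ from those of $g$ by
$$-2\varepsilon\Hess\psi+O(\varepsilon\kappa\Delta^{-1/3}+\varepsilon^2\kappa)
=\varepsilon\kappa\diag(6,-2,4,4)
+O(\varepsilon\kappa\Delta^{-1/3}+\varepsilon^2\kappa).$$
On a pair of causal vectors $X,Y$ with $dt(X)=dt(Y)=1$, the form
$\diag(6,-2,4,4)$ is at least $2$. By \eqref{e.mu} and \eqref{e.ric}, both
$\widehat\Ric(X,X)$ and the Einstein tensor $\wid\widehat{G}(X,Y)$ are therefore
at least
$$\Big(\frac3\Delta+2\varepsilon-C\varepsilon\Delta^{-1/3}-C\varepsilon^2\Big)
\kappa .$$
For $\varepsilon$ small this is at least $\varepsilon\kappa$, as one sees by
treating separately the cases $C\Delta^{-1/3}\le1/2$ and $C\Delta^{-1/3}>1/2$.

The Hessians of $t$ for $g$ and for $\hg$ differ by $O(\varepsilon\sqrt\kappa)$.
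Near the crunch, \eqref{e.h} gives $A_t/A\le\kappa/h=h/(2-a)$. Hence, for
$\varepsilon$ small and $X$ causal,
$$\widehat\Hess\,t(X,X)\ge-\tfrac35h\Gamma^2\qquad\text{near }\partial^+M .$$

Finally, the mean curvature of the cones for $\hg$ is
$\widehat H=a^{-\varepsilon}(H+O(\varepsilon\sqrt\kappa))$. By Proposition
\ref{p.cones}, for $\varepsilon$ small,
$$\widehat H\ge\frac{a^{-\varepsilon}H}2\ge\frac H4 .$$
We fix $\varepsilon$ so that all these estimates hold.

\subsection*{The open set}

Let $\mathcal U$ be the set of smooth metrics $\tg$ which lie in a small Whitney
$C^2$ neighbourhood of $\hg$, and whose causal vectors are $g$-timelike. This
set is open. It is not empty, since it contains smooth approximations of
$\hg+f_0\,dt^2$ for a suitably small positive function $f_0$. If the
neighbourhood is small enough, each $\tg\in\mathcal U$ is admissible. Moreover
$\tg$ and $\iota^*\tg$ have the following properties, where $X,Y$ are future
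directed causal vectors.
\begin{enumerate}
\item[(a)] $\widetilde\Ric(X,X)\ge\frac\varepsilon2\kappa\Gamma^2$ and
$\widetilde G(X,Y)>0$.
\item[(b)] $|\widetilde\Hess\,t|\le C\sqrt\kappa$ on $M$, and
$\widetilde\Hess\,t(X,X)\ge-\frac23h\Gamma^2$ near $\partial^+M$.
\item[(c)] All the cones $\Sigma_{t_0}$ have mean curvature at least $1/8$.
\end{enumerate}
Conditions (a) and (b) are pointwise open, so only (c) needs a comment. The
cones are integral hypersurfaces of a single hyperplane field. Its derivatives
are $O(1/R)$ near the northern axis, and locally bounded elsewhere. So a
perturbation of the metric changes their mean curvature by at most a locally
bounded multiple of $1+1/R$ times its pointwise $C^1$ size. By Proposition
\ref{p.cones}, $\widehat H$ is locally bounded below by a positive multiple of
$1+1/R$, and (c) follows.

Let $\tg\in\mathcal U$. By (a), it satisfies the strong and dominant energy
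conditions. Along unit speed timelike geodesics $\Gamma\ge c$, so
$\widetilde\Ric(\dot\gamma,\dot\gamma)\to\infty$ at both ends. Corollary
\ref{c.GH} now gives assertions (1) and (2) of Theorem \ref{t.dust} for $\tg$.
The bounds on $\max H$ and $\min H$ follow from (c) and Proposition
\ref{p.compare}, applied to $\tg$ and to $\iota^*\tg$.

\subsection*{Causal geodesics are incomplete}

Let $\gamma$ be a future inextendible causal geodesic of $\tg$, and let $t_*$ be
the limit of $t$ along it. We claim that
\begin{equation}\label{e.D}
D\ge(1-o(1))(t_*-t)
\end{equation}
along $\gamma$. If $\gamma$ accumulates at $O$, it converges to $O$ by
Proposition \ref{p.covered}. Then $t_*=2\pi\delta$, and \eqref{e.D} is clear.
Otherwise the end of $\gamma$ stays away from $O$. For $r\ge\delta$ we have
$dD/dt=-1$. For $r\le\delta$, near the crunch,
$$\Big|\frac{dD}{dt}+1\Big|\le\frac{2\pi L'}A\le\frac{2\pi\cot r}{s|a_s|},$$
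and the right side tends to zero along $\gamma$. Since $D\to0$, \eqref{e.D}
follows.

At the crunch $hD\to2/3$. As $\Gamma'=\widetilde\Hess\,t(\dot\gamma,\dot\gamma)$,
condition (b) and \eqref{e.D} give, near the end of $\gamma$,
$$\frac{d\log\Gamma}{dt}\ge-\frac23h\ge-\frac1{2(t_*-t)} .$$
Thus $\Gamma\ge c\sqrt{t_*-t}$, and the affine length $\int dt/\Gamma$ is
finite.

\subsection*{The singularities are strong}

Suppose that $\gamma$ does not end in a strong curvature singularity. By Lemma
\ref{l.ray} and (a), $\int\sigma\kappa\Gamma^2\,d\tau<\infty$. By the
Cauchy--Schwarz inequality, $U=O(x^{1/2})$. By (b),
$|(\log\Gamma)'|\le C\sqrt\kappa\,\Gamma$, so $\log\Gamma=O(x^{1/2})$ as well.
This contradicts Lemma \ref{l.slow}. The past end of $\gamma$ is handled by
applying the last two steps to $\iota^*\tg$. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AGH} L.~Andersson, G.~J.~Galloway and R.~Howard, \emph{The
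cosmological time function}, Classical Quantum Gravity \textbf{15} (1998),
309--322.

\bibitem{BGT} J.~D.~Barrow, G.~J.~Galloway and F.~J.~Tipler, \emph{The
closed-universe recollapse conjecture}, Mon. Not. R. Astron. Soc. \textbf{223}
(1986), 835--844.

\bibitem{Bar} R.~Bartnik, \emph{Remarks on cosmological spacetimes and constant
mean curvature surfaces}, Comm. Math. Phys. \textbf{117} (1988), 615--624.

\bibitem{Bon} H.~Bondi, \emph{Spherically symmetrical models in general
relativity}, Mon. Not. R. Astron. Soc. \textbf{107} (1947), 410--425.

\bibitem{BR} G.~A.~Burnett and A.~D.~Rendall, \emph{Existence of maximal
hypersurfaces in some spherically symmetric spacetimes}, Classical Quantum
Gravity \textbf{13} (1996), 111--123.

\bibitem{Chr} D.~Christodoulou, \emph{Violation of cosmic censorship in the
gravitational collapse of a dust cloud}, Comm. Math. Phys. \textbf{93} (1984),
171--195.

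\bibitem{CIP} P.~T.~Chru\'sciel, J.~Isenberg and D.~Pollack, \emph{Initial data
engineering}, Comm. Math. Phys. \textbf{257} (2005), 29--42.

\bibitem{CK} C.~J.~S.~Clarke and A.~Kr\'olak, \emph{Conditions for the
occurrence of strong curvature singularities}, J. Geom. Phys. \textbf{2}
(1985), 127--143.

\bibitem{DH} J.~Dilts and M.~Holst, \emph{When do spacetimes have constant mean
curvature slices?}, arXiv:1710.03209.

\bibitem{ES} D.~M.~Eardley and L.~Smarr, \emph{Time functions in numerical
relativity: marginally bound dust collapse}, Phys. Rev. D \textbf{19} (1979),
2239--2259.

\bibitem{GL} G.~J.~Galloway and E.~Ling, \emph{Existence of CMC Cauchy surfaces
from a spacetime curvature condition}, Gen. Relativity Gravitation \textbf{50}
(2018), 108.

\bibitem{Ger} C.~Gerhardt, \emph{$H$-surfaces in Lorentzian manifolds}, Comm.
Math. Phys. \textbf{89} (1983), 523--553.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The large scale structure
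of space-time}, Cambridge University Press, 1973.

\bibitem{IR} J.~Isenberg and A.~D.~Rendall, \emph{Cosmological spacetimes not
covered by a constant mean curvature slicing}, Classical Quantum Gravity
\textbf{15} (1998), 3679--3688.

\bibitem{LO} E.~Ling and A.~Ohanyan, \emph{Examples of cosmological spacetimes
without CMC Cauchy surfaces}, Lett. Math. Phys. \textbf{114} (2024).

\bibitem{MT} J.~E.~Marsden and F.~J.~Tipler, \emph{Maximal hypersurfaces and
foliations of constant mean curvature in general relativity}, Phys. Rep.
\textbf{66} (1980), 109--139.

\bibitem{Ren} A.~D.~Rendall, \emph{Existence and non-existence results for
global constant mean curvature foliations}, arXiv:gr-qc/9608045.

\bibitem{Tip} F.~J.~Tipler, \emph{Singularities in conformally flat
spacetimes}, Phys. Lett. A \textbf{64} (1977), 8--10.

\bibitem{Tol} R.~C.~Tolman, \emph{Effect of inhomogeneity on cosmological
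models}, Proc. Nat. Acad. Sci. USA \textbf{20} (1934), 169--176.

\end{thebibliography}

\end{document}
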